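\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pmax}{P_{\max}}
\newcommand{\PNB}{P_{\mathrm{NB}}}
\newcommand{\opt}{\operatorname{opt}}

\begin{document}

\title{Simpler Algorithms for Max Value and Next Breakpoint of Parametric Global Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simpler Algorithms for Parametric Global Minimum Cuts}
\institute{}
\maketitle

\begin{abstract}
Let the edge costs of an undirected graph be affine in a parameter of fixed dimension $d$. Aissi, McCormick and Queyranne gave strongly polynomial algorithms that find the maximum of the global minimum cut value, and its next breakpoint along a ray. We give short proofs of their three running time bounds. For the maximum, binary search on a grid and Radon's lemma replace point location in hyperplane arrangements, and the time drops from $O(n^4\log^{d-1}n)$ to $O(n^4)$. For the next breakpoint, a single inequality justifies both the deterministic and the randomized algorithm.
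\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n\ge2$ vertices and $m$ edges. We merge parallel edges, so $m\le n^2$. A \emph{cut} is a set $C$ with $\emptyset\ne C\subsetneq V$, and $\delta(C)$ is the set of edges with exactly one end in $C$. For $w:E\to\R$ we write $w(C)=\sum_{e\in\delta(C)}w(e)$.

Fix a constant $d\ge1$ and functions $c^0,\dots,c^d:E\to\mathbb Z$ of arbitrary signs. A parameter $\mu\in\R^d$ gives the edge costs and the minimum cut value
\[
c_\mu=c^0+\sum_{i=1}^d\mu_ic^i,\qquad Z(\mu)=\min_C c_\mu(C).
\]
We adopt the standing assumption of Aissi, McCormick and Queyranne~\cite{AMQ}: $\mu$ ranges over a simplex $M$ on which all edge costs are nonnegative. (The appendix extends the results to arbitrary polyhedra.) The input is rational, and time is counted in arithmetic operations. The function $Z$ is concave and piecewise linear, and we study two problems about it.

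\begin{description}
\item[$\PNB(M)$] For $\mu^0\in M$ and $0\ne\nu\in\mathbb Z^d$, find the first point after $\mu^0$ at which the slope of $Z$ changes along the ray $\mu^0+\lambda\nu$ inside $M$, or report that there is none.
\item[$\Pmax(M)$] Find a maximizer of $Z$ over $M$.
\end{description}

\subsection{Related works}\label{sec:related}

Both problems can be solved by constructing all of $Z$~\cite{AMMQ,Kar16}, or by parametric search~\cite{Meg83,CM93}. With the latter, Tokuyama~\cite{Tok01} solves $\Pmax$ in randomized time $O(n^2\log^{4d+1}n)$. The bounds that we reprove are Theorems~1--3 of~\cite{AMQ}, listed in Table~\ref{tab:summary}.

\begin{table}[ht]
\centering
\begin{tabular}{|l||l|l|}\hline
Problem & Aissi et al.~\cite{AMQ} & This paper\\ \hline
$\PNB$, deterministic & $O(mn+n^2\log n)$ & same (Theorem~\ref{thm:det})\\
$\PNB$, randomized & $O(n^2\log^3n)$ & same (Theorem~\ref{thm:rand})\\
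$\Pmax$, deterministic & $O(n^4\log^{d-1}n)$ & $O(n^4)$ (Theorem~\ref{thm:max})\\ \hline
\end{tabular}
\medskip
\caption{Running times for fixed $d$.}\label{tab:summary}
\end{table}

The longest proof in~\cite{AMQ} is the one for $\Pmax$. It locates the optimum in three successive hyperplane arrangements by multidimensional parametric search. Between these steps it bounds $Z$ through a maximum spanning tree, invokes a scaling argument from~\cite{AMMQ}, and treats separately the regions where edge costs vanish.

We rely on the following non-parametric results. Edge costs are nonnegative in each of them.

\begin{enumerate}
\item[(A)] A \emph{pendant pair} is a pair of vertices $(u,v)$ such that no cut separating $u$ from $v$ is cheaper than $\{v\}$. One can be found in $O(m+n\log n)$ time, and a minimum cut in $O(mn+n^2\log n)$ time~\cite{NI92,SW97}.
\item[(B)] Recursive random contraction finds a minimum cut with high probability in $O(n^2\log^3n)$ time~\cite{KS96}. Section~\ref{sec:rand} recalls the recursion.
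\item[(C)] If the minimum cut value is $\kappa>0$, then $O(n^2)$ cuts cost at most $\frac54\kappa$~\cite{NNI97}, and they can be listed in $O(n^4)$ time~\cite[Corollary~4.14]{NI08}. The algorithm of~\cite{AMQ} uses the same enumeration result.
\item[(D)] A linear program with $O(1)$ variables and $N$ constraints can be solved in $O(N)$ time~\cite{Meg84}.
\end{enumerate}

\subsection{Our results}

Our main contribution is the algorithm for $\Pmax$. We write the problem as a covering linear program with $d+1$ variables and one constraint per cut. A binary search finds a point that is at least as good as the optimum and is \emph{nearly} feasible, so that (C) lists all the constraints it violates. We repeat this $d+3$ times, each time enforcing the constraints listed so far. A Radon point of the $d+3$ results is then exactly optimal. The search does not need to locate the optimum, and this is why the arrangements, the spanning tree and the degenerate cases disappear.

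The ingredients have clear precedents. Combining geometrically spaced thresholds with near-minimum cuts is the idea of~\cite{AMMQ,AMQ}. Adding all violated constraints in a bounded number of rounds is Clarkson's idea~\cite{Cla95}. Our last step is the argument in Radon's proof of Helly's theorem~\cite{Rad21}; see~\cite{CEMST} for algorithmic uses of Radon points. Recursing on a hyperplane in order to choose one of its sides goes back to Megiddo~\cite{Meg84}, and Ashur and Har-Peled~\cite{AH21} use it in a setting close to ours, where constraints are revealed by an oracle.

For $\PNB$ the change is smaller. Our deterministic algorithm is essentially that of~\cite{AMQ}. We observe that its choice of parameter value also serves for random contraction, so that one lemma replaces two separate analyses.

\section{Problem $\PNB(M)$}

Put $a=c_{\mu^0}$ and $b=\sum_i\nu_ic^i$, and let $[0,\bar\lambda]$ be the set of $\lambda\ge0$ with $\mu^0+\lambda\nu\in M$. We may assume $\bar\lambda>0$. Along the ray, a cut $C$ costs $f_C(\lambda)=a(C)+\lambda b(C)$.

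We first compute a minimum cut $C_0$ for the costs $a+\varepsilon b$, where
\[
\varepsilon=\min\Big\{\bar\lambda,\ \frac{1}{s\,(1+\sum_e|b(e)|)}\Big\}
\]
and $s$ is a common denominator of the entries of $\mu^0$.\footnote{For real $\mu^0$, take $\varepsilon$ infinitesimal as in~\cite{AMQ}. Cuts are then compared lexicographically by $(a,b)$. Random contraction samples edges by $a$, or by $b$ once $a$ vanishes on the contracted graph.} Distinct values of $a(C)$ differ by at least $1/s$, so $C_0$ is also a minimum cut for $a$. Hence $L=f_{C_0}$ is the first linear piece of $Z$ along the ray.

For a cut $C$, let $\rho(C)$ be the largest $\lambda\in[0,\bar\lambda]$ with $f_C(\lambda)\ge L(\lambda)$. It is computed in constant time from $a(C)$ and $b(C)$. Since $f_C-L$ is affine and nonnegative at $0$,
\begin{equation}\label{eq:rho}
f_C(\lambda)\ge L(\lambda)\iff\lambda\le\rho(C)\qquad(0\le\lambda\le\bar\lambda).
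\end{equation}
Fix a cut $C^*$ minimizing $\rho$, and let $\rho^*=\rho(C^*)$. By~\eqref{eq:rho}, $Z(\mu^0+\lambda\nu)=L(\lambda)$ exactly when $\lambda\le\rho^*$. So the next breakpoint is $\mu^0+\rho^*\nu$ if $\rho^*<\bar\lambda$, and there is none otherwise. It remains to compute $\rho^*$.

Let $H$ arise from $G$ by merging vertices, and suppose it has at least two vertices. Each vertex $v$ of $H$ is a cut of $G$. Put $\lambda_H=\min_v\rho(v)$, so that $\lambda_H\ge\rho^*$.

\begin{lemma}\label{lem:key}
If $\lambda_H\ne\rho^*$, then for the costs $a+\lambda_Hb$ the cut $C^*$ is strictly cheaper than every vertex of $H$.
\end{lemma}
\begin{proof}
We have $\rho(C^*)<\lambda_H\le\rho(v)$, so \eqref{eq:rho} gives $f_{C^*}(\lambda_H)<L(\lambda_H)\le f_v(\lambda_H)$.\qed
\end{proof}

\begin{algorithm}[ht]
\caption{Contraction for $\PNB$}\label{alg:nb}
\begin{algorithmic}[1]
\STATE $H\leftarrow G$
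\WHILE{$H$ has at least two vertices}
\STATE record $\lambda_H$
\STATE choose two vertices of $H$ using the costs $a+\lambda_Hb$, and merge them\label{step:choose}
\ENDWHILE
\RETURN the least recorded value
\end{algorithmic}
\end{algorithm}

Call a state of Algorithm~\ref{alg:nb} \emph{good} if $\rho^*$ has been recorded or no pair merged so far is separated by $C^*$. The initial state is good. If the final state is good, then the output is $\rho^*$, because all vertices have been merged. A step can spoil a good state only if $\lambda_H\ne\rho^*$ and it merges a pair separated by $C^*$. Our two algorithms differ in how Step~\ref{step:choose} avoids this.

\subsection{A deterministic contraction algorithm}

Choose a pendant pair $(u,v)$. If $\lambda_H\ne\rho^*$, then $C^*$ is cheaper than $v$ by Lemma~\ref{lem:key}, so it does not separate $u$ from $v$. Thus every state is good. By (A), each of the $n-1$ iterations takes $O(m+n\log n)$ time. Adding the computation of $C_0$ gives the first bound.

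\begin{theorem}\label{thm:det}
A deterministic algorithm solves $\PNB(M)$ in $O(mn+n^2\log n)$ time.
\end{theorem}

\subsection{A randomized contraction algorithm}\label{sec:rand}

Choose the ends of a random edge of $H$, with probability proportional to its cost, or any pair if all costs are zero. Suppose $H$ has $k$ vertices and $\lambda_H\ne\rho^*$. By Lemma~\ref{lem:key}, the total edge cost is $\frac12\sum_vf_v(\lambda_H)>\frac k2f_{C^*}(\lambda_H)\ge0$. So a step spoils a good state with probability at most $2/k$.

A step takes $O(k)$ time. We store the adjacency matrices of $H$ for $a$ and for $b$, with their row sums. The row sums give $\lambda_H$. We draw a row and then an entry of that row, each in proportion to its cost, and merge two rows and two columns.

Now apply the recursion of Karger and Stein~\cite{KS96}. If $k\le6$, record $\rho(C)$ for every cut of $H$. Otherwise do the following twice, independently: run the loop until $t=\lceil1+k/\sqrt2\rceil$ vertices remain, and recurse. In each branch a good state stays good with probability at least
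\[
\prod_{j=t+1}^k\Big(1-\frac2j\Big)=\frac{t(t-1)}{k(k-1)}\ge\frac12 .
\]
The least success probability $\pi(k)$ from a good state and the time $T(k)$ therefore satisfy $\pi(k)\ge1-(1-\pi(t)/2)^2$ and $T(k)\le2T(t)+O(k^2)$. These are the recurrences solved in~\cite{KS96}, and they give $\pi(n)=\Omega(1/\log n)$ and $T(n)=O(n^2\log n)$. We compute $C_0$ by (B) and return the least value recorded in $O(\log^2n)$ independent runs.

\begin{theorem}\label{thm:rand}
A randomized algorithm solves $\PNB(M)$ with high probability in $O(n^2\log^3n)$ time.
\end{theorem}

\section{Problem $\Pmax$}

\begin{theorem}\label{thm:max}
For every fixed $d$, a deterministic algorithm solves $\Pmax(M)$ in $O(n^4)$ time.
\end{theorem}

Let $D=d+1$, let $p^1,\dots,p^D$ be the vertices of $M$, and put $w_i=c_{p^i}\ge0$. For $y\in\R^D_+$ define
\[
w_y=\sum_iy_iw_i,\qquad\kappa(y)=\min_Cw_y(C),\qquad|y|=\sum_iy_i .
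\]
The function $\kappa$ is nondecreasing and positively homogeneous. The points of $M$ are the points $\mu(y)=\sum_iy_ip^i/|y|$ with $y\ne0$, and $Z(\mu(y))=\kappa(y)/|y|$. If $\kappa(1,\dots,1)=0$, then $Z$ vanishes on $M$ and we are done. Otherwise the linear program
\begin{equation}\label{eq:LP}
\tau=\min\{\,|y| : y\in\R^D_+,\ w_y(C)\ge1\text{ for every cut }C\,\}
\end{equation}
is feasible. Scaling $y$ to $\kappa(y)=1$ shows that the maximum of $\kappa(y)/|y|$ is $1/\tau$. Hence $\mu(y)$ solves $\Pmax$ whenever $y$ solves~\eqref{eq:LP}.

We say that $y$ \emph{violates} $C$ if $w_y(C)<1$. For a family $F$ of cuts, let $P(F)$ be the polyhedron of points of $\R^D_+$ that violate no cut of $F$. A \emph{candidate for $F$} is a point $q$ with
\[
q\in P(F),\qquad|q|\le\tau,\qquad\kappa(q)\ge\tfrac45 .
\]
The cuts violated by a candidate cost less than $1\le\frac54\kappa(q)$, so (C) lists them.

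\begin{algorithm}[ht]
\caption{Solving the linear program~\eqref{eq:LP}}\label{alg:max}
\begin{algorithmic}[1]
\STATE $F\leftarrow\emptyset$
\FOR{$j=1,\dots,D+2$}
\STATE find a candidate $q^j$ for $F$ (Lemma~\ref{lem:search})
\STATE add to $F$ all cuts violated by $q^j$
\ENDFOR
\STATE find $\alpha\in\R^{D+2}\setminus\{0\}$ with $\sum_j\alpha_jq^j=0$ and $\sum_j\alpha_j=0$
\RETURN $y=\sum_{j:\alpha_j>0}\alpha_jq^j\big/\sum_{j:\alpha_j>0}\alpha_j$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:radon}
Algorithm~\ref{alg:max} returns an optimal solution of~\eqref{eq:LP}.
\end{lemma}
\begin{proof}
The vector $\alpha$ exists because there are $D+1$ homogeneous equations in $D+2$ unknowns. The point $y$ is a convex combination of the $q^j$ with $\alpha_j>0$, and also of the $q^j$ with $\alpha_j<0$. In particular $y\ge0$ and $|y|\le\tau$.

A cut violated by one $q^j$ enters $F$ and is violated by no later one. So each cut is violated by at most one $q^j$, and one of the two groups has no point violating it. Hence $y$ violates no cut.\qed
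\end{proof}

To find candidates we search a grid. Let $\theta=\frac9{10}$, and let $J=O(\log n)$ be the least integer with $\theta^J\le1/(10Dm)$. The \emph{thresholds} of coordinate $i$ are the $O(m\log n)$ numbers
\[
\theta^j/w_i(e)\qquad(0\le j\le J,\ \ w_i(e)>0).
\]
A \emph{box} is a product $B=B_1\times\dots\times B_D\subseteq\R^D_+$ of closed intervals, which may be single points or unbounded. It is \emph{small} if no $B_i$ has a threshold of coordinate $i$ in its interior. In a small box, a single constraint guarantees near feasibility.

\begin{lemma}\label{lem:box}
Let $B$ be a small box with lower corner $\ell$, and let $C$ be a minimum cut for $w_\ell$. If $y\in B$ does not violate $C$, then $\kappa(y)\ge\frac45$.
\end{lemma}
\begin{proof}
As $\kappa(y)\ge\kappa(\ell)=w_\ell(C)$, it suffices to show $w_\ell(C)\ge\frac45$, and we may assume $w_\ell(C)<1$. Fix $i$ and $e\in\delta(C)$. Then $\ell_iw_i(e)<1$, and none of $1,\theta,\dots,\theta^J$ lies strictly between $\ell_iw_i(e)$ and $y_iw_i(e)$. So either both numbers are at most $\theta^J$, or both lie in one interval $[\theta^j,\theta^{j-1}]$. In either case
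\[
\ell_iw_i(e)\ge\theta\,y_iw_i(e)-\theta^J .
\]
Summing over $i$ and $e$ gives $w_\ell(C)\ge\theta\,w_y(C)-Dm\theta^J\ge\frac9{10}-\frac1{10}=\frac45$.\qed
\end{proof}

The search keeps three global variables: the family $F$, which it enlarges, the best point $q$ found so far, and its value $U=|q|$. At the start $q$ is undefined and $U=\infty$. We write $\opt(B)$ for a vertex of $B\cap P(F)$ minimizing $|y|$, for the current $F$. It exists unless $B\cap P(F)$ is empty.

\begin{algorithm}[ht]
\caption{$\textsc{Search}(B)$}\label{alg:search}
\begin{algorithmic}[1]
\IF{$B$ is small}
\STATE add to $F$ a minimum cut for $w_\ell$, where $\ell$ is the lower corner of $B$
\STATE if $x=\opt(B)$ exists and $|x|<U$, set $q\leftarrow x$ and $U\leftarrow|x|$\label{step:update}
\ELSE
\STATE choose $i$ such that $B_i$ has thresholds in its interior; let $t$ be their median
\STATE $\textsc{Search}(B\cap\{y_i=t\})$\label{step:slice}
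\STATE if $x=\opt(B)$ exists, call $\textsc{Search}$ on one of $B\cap\{y_i\le t\}$ and $B\cap\{y_i\ge t\}$ that contains $x$\label{step:half}
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
$\textsc{Search}(\R^D_+)$ makes $O(\log^Dn)$ calls in all, and ends with $q$ a candidate for the initial family $F$.
\end{lemma}
\begin{proof}
Call $y$ \emph{live} if $y\in P(F)$ and $|y|<U$. The set of live points is convex and can only shrink. We claim that $B$ has no live point when $\textsc{Search}(B)$ returns, and use induction on the number of thresholds interior to the sides of $B$.

For a small box, Step~\ref{step:update} ensures the claim. For any other box, the slice $B\cap\{y_i=t\}$ has no live point after Step~\ref{step:slice}. If $B$ still has live points, then $x=\opt(B)$ is one of them, and by convexity they all lie on the same side of the slice as $x$. Step~\ref{step:half} removes them. This proves the claim.

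An optimal solution of~\eqref{eq:LP} always lies in $P(F)$, and at the end it is not live. Hence $U\le\tau$, so $q$ is defined and $|q|\le\tau$. When $q$ was chosen it violated no cut of the current family, which contained the initial family and the cut just added. Lemma~\ref{lem:box} thus gives $\kappa(q)\ge\frac45$, and $q$ is a candidate.

Step~\ref{step:half} at least halves the number of thresholds interior to one side. A chain of calls through this step therefore has length $O(\log n)$. Each call in the chain makes at most one other call, on a box of smaller dimension. So the number of calls for a box of dimension $r$ satisfies $N(r)\le O(\log n)\,(1+N(r-1))$, with $N(0)=1$.\qed
\end{proof}

It remains to add up the time. We sort the thresholds once, in $O(m\log^2n)$ time, and store each cut of $F$ with its coefficients $w_1(C),\dots,w_D(C)$. Each of the $D+2$ rounds of Algorithm~\ref{alg:max} adds $O(n^2)$ cuts, so $|F|=O(n^2)$ throughout. A call of \textsc{Search} computes at most one minimum cut and solves one linear program, which takes $O(n^3)$ time by (A) and (D). Listing the cuts violated by $q^j$ and computing their coefficients takes $O(n^4+n^2m)$ time by (C). The total is
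\[
O(n^3\log^Dn+n^4)=O(n^4).
\]
Each point $q^j$ solves $D$ linear equations formed from cut costs and thresholds, so all numbers have polynomial size. This proves Theorem~\ref{thm:max}.\qed

\section{Conclusion}

The proof of Theorem~\ref{thm:max} reduces $\Pmax$ to $d+3$ enumerations of near-minimum cuts and $O(\log^{d+1}n)$ minimum cut computations and linear programs in fixed dimension. The enumerations are the only obstacle to a faster algorithm of this form. It would be interesting to avoid them altogether, as the algorithms for $\PNB$ do.

\section{Appendix}

This appendix removes the assumption that $M$ is a simplex. Nothing above depends on it.

\begin{proposition}
Let $M=\{\mu:A\mu\le\beta\}$ be a nonempty polyhedron, given by $h$ inequalities, on which all edge costs are nonnegative. Then Theorems~\ref{thm:det} and~\ref{thm:rand} hold with $O(h)$ extra time, and $\Pmax(M)$ can be solved, or shown to be unbounded, in $O(n^4+h\log^{d+1}n)$ time.
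\end{proposition}
\begin{proof}
For $\PNB$ we only need to compute $\bar\lambda$. If it is infinite, replace it by $1+\sum_ea(e)$. No breakpoint is lost, because the slopes $b(C)$ are integers.

For $\Pmax$, replace $\R^D_+$ by the cone $K=\{(y_0,y'):y_0\ge0,\ Ay'\le y_0\beta\}$, and put $w_y=\sum_{i=0}^dy_ic^i$ and $|y|=y_0$. Then $w_y\ge0$ on $K$. If \eqref{eq:LP} is infeasible, then $Z$ vanishes on $M$. If $\tau=0$, then $Z$ is unbounded on $M$. Otherwise an optimal $y$ gives the maximizer $y'/y_0$. Algorithm~\ref{alg:max} and Lemma~\ref{lem:radon} are unchanged, so we only have to find candidates.

In place of medians we use Megiddo's search~\cite{Meg84}. In fixed dimension, it determines the position of an unknown point relative to $N$ hyperplanes in $O(N)$ time, using $O(\log N)$ queries for its position relative to a hyperplane.

\textsc{Search} now takes an affine subspace $S$, initially $\R^D$, and returns as soon as $S$ has no live point, which one linear program decides. It runs Megiddo's search in $S$ on the hyperplanes $w_y(e)=\theta^j$, for $e\in E$ and $0\le j\le J$, that cross $S$. To answer a query for a hyperplane $S'$ of $S$, it calls $\textsc{Search}(S')$ and reports the side of a minimizer of $|y|$ over $S\cap P(F)$. As in Lemma~\ref{lem:search}, each answer is correct for every point of $S$ that is still live.

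At the end we know, for each edge $e$, an interval $I_e$ among $[0,\theta^J]$, $[\theta^j,\theta^{j-1}]$ and $[1,\infty)$ that contains $w_y(e)$ for all live $y\in S$. Let $\ell(e)$ be its left end, and add to $F$ a minimum cut $C$ for the costs $\ell$. Minimize $|y|$ over the points $y\in S\cap P(F)$ with $w_y(e)\in I_e$ for all $e$, and update $q$ and $U$ as in Step~\ref{step:update}. Now $S$ has no live point. Either $\ell(e)=1$ for some $e\in\delta(C)$, or $\ell(e)\ge\theta w_y(e)-\theta^J$ for all $e\in\delta(C)$. Hence the minimizer satisfies $\kappa(y)\ge\ell(C)\ge\frac45$.

So the search yields a candidate if \eqref{eq:LP} is feasible. Otherwise it leaves $q$ undefined, since $\frac54q$ would be feasible. There are $O(\log^Dn)$ calls, and each accounts for $O(n^3+h)$ time.\qed
\end{proof}

\end{document}
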